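# Stability of nonlinear modes of arbitrary order in a parabolic potential: nonlocality, $\mathcal{PT}$ symmetry and finite amplitudes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the spectral stability of higher-order modes of the nonlocal nonlinear Schrödinger equation with a parabolic potential. For a real potential and a class of kernels that includes the Gaussian and the Lorentzian, we prove that strong nonlocality stabilizes each focusing family at all amplitudes simultaneously. The property of the kernel that decides stabilization is the exponent $s$ of its first non-parabolic term at the origin: small-amplitude modes of every order are stabilized if and only if $2<s\le4$. In particular, smoothness of the kernel is not sufficient. We also prove two conjectures on small-amplitude modes. A large $\mathcal{PT}$-symmetric term stabilizes each family, and in the local conservative model every mode with two or more zeros is unstable.

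## I. Introduction

In thermal media, liquid crystals and condensates with long-range interactions, the nonlinear response at a point depends on the intensity around it. Such media support multipole states, whose stability is sensitive to the response kernel. Xu, Kartashov and Torner [1] found numerically that an exponential kernel admits stable solitons with at most four poles, while a Gaussian kernel imposes no limit. The usual explanation [2] is that a wide smooth kernel reduces the problem to the harmonic oscillator of Snyder and Mitchell [3]. Corrections to the profiles from higher Taylor terms of the kernel were computed in [4]. The oscillator limit is resonant, however, and does not by itself decide stability.

The same resonances occur for weakly nonlinear modes in a parabolic trap. For the local equation, the small-amplitude modes with $n=2,\dots,6$ zeros were found to be unstable in [5], and instability was conjectured for all $n\ge2$. In the $\mathcal{PT}$-symmetric potential $x^2-2i\alpha x$, stabilization at large $\alpha$ was computed for $n\le5$ and conjectured for all $n$ in [6].

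The closest work is that of Zezyulin and Konotop [7], who added nonlocality. They reduced the small-amplitude problem to $2\times2$ matrices and evaluated these for $n\le6$. They concluded that strong nonlocality stabilizes every order if the kernel is smooth at the origin, and fails to do so if it is singular there. They also conjectured stabilization at large $\alpha$ for any degree of nonlocality. Finite amplitudes were examined numerically, for $n\le3$ and a bounded range of powers.

Our main result, Theorem 3, removes the restriction on the amplitude. For each $n$, one threshold of nonlocality guarantees stability of the whole focusing family. The theorem also holds without the trap, where it proves the observation of [1] on the Gaussian kernel. Theorem 1 replaces the smoothness criterion of [7] by a necessary and sufficient condition and proves the conjecture of [5]. Theorem 2 proves the conjectures of [6, 7]. We know of no earlier proofs of these statements.

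Sections II–IV introduce the model, the modes and the stability criterion. Sections V and VI treat small amplitudes in the real and $\mathcal{PT}$-symmetric potentials, and Sec. VII treats arbitrary amplitudes. The special-function calculations are in the appendices.

## II. The model and the kernels

We consider
$$
iq_z=-q_{xx}+(\nu^2x^2-2i\alpha x)q-\sigma q\,(K*|q|^2),\qquad\sigma=\pm1,\tag{1}
$$
where $*$ is convolution and $\nu=1$ except in Sec. VII. The kernel is either $\delta(x)$ or $K(x)=\lambda^{-1}K_0(x/\lambda)$. Here $K_0$ is real, even, continuous and integrable, and tends to zero at infinity. We say that $K_0$ has *exponent* $s$, with $s>0$ and $s\neq2$, if
$$
K_0(x)=K_0(0)-\gamma_2x^2-\gamma|x|^s+o(|x|^s),\qquad x\to0,\quad\gamma\ne0.\tag{2}
$$
For $s<2$ we put $\gamma_2=0$. Up to normalization, some examples are:

(i) the Gaussian $e^{-x^2}$ and the Lorentzian $(1+x^2)^{-1}$, with $s=4$;

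(ii) the exponential and triangular kernels, with $s=1$;

(iii) the nonsmooth kernel $(1+|x|)e^{-|x|}$, with $s=3$;

(iv) the entire kernel $e^{-x^2-x^4/2}=1-x^2+x^6/3+\cdots$, with $s=6$.

## III. Bifurcation from the linear eigenstates

Let $h_k$ be the normalized Hermite functions. The operator $H_\alpha=-\partial_x^2+(x-i\alpha)^2$ has compact resolvent and simple eigenvalues $2k+1$ [8]. Its eigenfunctions $w_k(x)=h_k(x-i\alpha)$ satisfy $\int w_kw_l\,dx=\delta_{kl}$. We write
$$
[kl|pr]=\int w_kw_l\;K*(w_p\bar w_r)\,dx.\tag{3}
$$
Since $\bar w_k(-x)=(-1)^kw_k(x)$, this number is real when $k+l+p+r$ is even.

A mode $q=e^{-i(\mu+\alpha^2)z}w(x)$ solves $\mu w=H_\alpha w-\sigma w(K*|w|^2)$. We will need the modes in a complex strip. Put $d=|\alpha|+1$. Let $Z$ be the space of functions with $e^{d|\xi|}\hat f(\xi)\in L^2$, and let $Z_2\subset Z$ consist of those with $f(\cdot\pm id)$ in the domain of $H_0$. Functions in $Z_2$ are bounded and holomorphic for $|\operatorname{Im}x|<d$.

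The shift $x\to x+ib$ turns $H_\alpha$ into $H_{\alpha-b}$, and the $w_k$ span a dense subspace of $Z$. Hence the reduced resolvent of $H_\alpha$ at $2n+1$ is bounded from $Z$ to $Z_2$. On functions with $\bar w(-x)=(-1)^nw(x)$ we have $|w(x)|^2=(-1)^nw(x)w(-x)$. The nonlinearity is therefore a bounded cubic map $Z_2\to Z$ that preserves this symmetry. The implicit function theorem gives the $n$th family,
$$
w=\varepsilon w_n+O(\varepsilon^3)\ \text{ in }Z_2,\qquad\mu=2n+1-\sigma\varepsilon^2[nn|nn]+O(\varepsilon^4).\tag{4}
$$

## IV. Linear stability

### A. The eigenvalue problem

Adding $ue^{-i\omega z}+\bar ve^{i\bar\omega z}$ to $w$ and linearizing, we obtain
$$
\begin{aligned}
\omega u&=(H_\alpha-\mu-\sigma K*|w|^2)u-\sigma w\,K*(\bar wu+wv),\\
-\omega v&=(H_{-\alpha}-\mu-\sigma K*|w|^2)v-\sigma\bar w\,K*(\bar wu+wv).
\end{aligned}\tag{5}
$$
The mode is *stable* if the spectrum of (5) in $L^2\times L^2$ is real, and *unstable* otherwise. The spectrum is invariant under $\omega\to\bar\omega$ and $\omega\to-\bar\omega$, and it contains $0$. We use two standard facts.

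**(F1)** Consider a disk centered on the real axis. If the spectrum in it has total multiplicity one, it is real. The same holds for total multiplicity two if one eigenvalue is known to be real, or if the two have different real parts. This follows from the conjugation symmetry.

**(F2)** Let $\mathcal L=\mathcal L_0+\eta\mathcal B$, where $\mathcal B$ and the resolvent of $\mathcal L_0$ on a fixed circle are uniformly bounded. Let the corresponding Riesz projection $P_0$ of $\mathcal L_0$ have finite rank. For small $\eta$, the eigenvalues of $\mathcal L$ inside the circle are those of a matrix $P_0\mathcal LP_0+O(\eta^2)$ [8].

### B. Small-amplitude modes

At $\varepsilon=0$ the eigenvalues of (5) are $2j$, $j\in\mathbb Z$. They are double for $|j|\le n$, with eigenvectors $(w_{n+j},0)$ and $(0,\bar w_{n-j})$, and simple otherwise. For $1\le j\le n$ we abbreviate the indices $n\pm j$ by $\pm$. By (4) and (F2), the eigenvalue $2j$ splits into $2j-\sigma\varepsilon^2\zeta+o(\varepsilon^2)$, where $\zeta$ runs over the eigenvalues of
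$$
M_j=\begin{pmatrix}m_+&[+n|n-]\\-[-n|n+]&-m_-\end{pmatrix},\qquad
m_\pm=[\pm\pm|nn]-[nn|nn]+[\pm n|\pm n].\tag{6}
$$
This is the reduction of [6, 7], whose index $k$ is our $n-j$. The discriminant of $M_j$ is
$$
D_j=\Delta_j^2-4[+n|n-][-n|n+],\qquad\Delta_j=m_++m_-.\tag{7}
$$
For $\alpha\neq0$ the unperturbed operator is not normal, so a separate argument is needed to control the infinitely many other eigenvalues.

**Proposition 1.** *If $D_j>0$ for $j=1,\dots,n$, the modes (4) are stable for all small $\varepsilon$. If some $D_j<0$, they are unstable for all small $\varepsilon\ne0$. For $\alpha=0$ the condition $D_1>0$ can be omitted.*

*Proof.* Replace $x$ by $x+b$ in the coefficients of (5). For $|\operatorname{Im}b|<d$ this gives a holomorphic family with fixed domain and compact resolvent. Real shifts are unitary, so the spectrum does not depend on $b$. This is the complex translation argument of [9].

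For $b=i\alpha$ the operator is
$$
\operatorname{diag}\big(H_0-2n-1,\;2n+1-H_{-2\alpha}\big)+O(\varepsilon^2),
$$
where the remainder is estimated in operator norm. Let $\operatorname{Re}\omega\ge0$ and $\operatorname{dist}(\omega,2\mathbb Z)\ge1/2$. The first block is self-adjoint, so its resolvent has norm at most $2$.

For the second block we need $(H_{-2\alpha}-E)^{-1}$ with $\operatorname{Re}E\le2n+1$. The numerical range of $H_{-2\alpha}$ lies in the parabola $(\operatorname{Im}E)^2\le16\alpha^2(\operatorname{Re}E+4\alpha^2)$. Outside a compact set, the relevant $E$ are at distance at least $1$ from this parabola. On the compact set they stay away from the eigenvalues. This resolvent is therefore uniformly bounded too.

The shift $b=-i\alpha$ handles $\operatorname{Re}\omega\le0$. Thus, for all small $\varepsilon$, the whole spectrum lies in the disks $|\omega-2j|<1/2$, and each disk keeps its multiplicity. By (F1), the disks with $j=0$ or $|j|>n$ contain only real eigenvalues. In the other disks the sign of $D_{|j|}$ decides.

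For $\alpha=0$, problem (5) has the exact dipole solution $\omega=2$, $u+v=w'$, $u-v=-xw$ [7]. So (F1) also covers $j=1$. ∎

## V. Results for the real potential

Let $\alpha=0$, and put $E_k=[kk|nn]$, $X_\pm=[\pm n|\pm n]$ and $Y_j=[+n|n-]$. Then
$$
D_j=\Delta_j^2-4Y_j^2,\qquad\Delta_j=E_{n+j}+E_{n-j}-2E_n+X_++X_-.\tag{8}
$$
Both $\Delta_j$ and $Y_j$ are linear in the kernel. For the kernels $1$ and $x^2$, the sequence $E_k$ is affine in $k$, and $X_\pm=Y_j=0$ when $j\ge2$. These two terms of (2) therefore drop out, and dominated convergence gives
$$
\lim_{\lambda\to\infty}\lambda^{2s+2}D_j=\gamma^2D_j^{(s)},\qquad2\le j\le n,\tag{9}
$$
where $D_j^{(s)}$ is the discriminant for the kernel $|x|^s$.

The argument for smooth kernels in [7] compares the diagonal entries of $M_j$, of order $\lambda^{-3}$, with the off-diagonal ones. At that order the two diagonal entries are equal, so they cancel in the discriminant. Its sign is decided by the next term of the kernel.

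**Proposition 2.**

*(a) If $2<s\le4$, then $D_j^{(s)}>0$ for all $2\le j\le n$.*

*(b) If $0<s<2$ or $s>4$, there are $j\geq2$ and $n_0(s)$ such that $D^{(s)}_j<0$ for all $n\ge n_0(s)$.*

*(c) $D_2^{(1)}>0$ for $n\ge2$, $D_3^{(1)}<0$ for $n\ge3$, and $D_3^{(6)}<0$ for $n\ge7$.*

*(d) For $K=\delta$, $D_2<0$ for all $n\ge2$.*

*Proof.* Parts (a) and (b) are proved in Appendices C and D. For the other parts, put
$$
a=\frac s2,\quad\kappa=a(a+1),\quad N=n(n+1),\quad m=n+\frac12,\quad z_j=Y_j\sqrt{\frac{(n-j)!}{(n+j)!}}.
$$
The kernel $\delta$ corresponds to $a=-1/2$ (Appendix A). Appendix B establishes the exact identities
$$
\Delta_2=2(N-1+\kappa)z_2,\qquad
\Delta_3=2m\Big(N+\frac{9\kappa-24}5\Big)z_3+\frac{18}5(\kappa-1)z_2.\tag{10}
$$
Since $Y_2^2=N(N-2)z_2^2$, the first identity gives
$$
D_2=4z_2^2\,[\,2\kappa N+(\kappa-1)^2\,].\tag{11}
$$
For $a=\pm1/2$ all terms of the sum (A2) for $Y_2$ have the same sign, so $z_2\ne0$. If $a=-1/2$, the bracket in (11) is $25/16-N/2<0$, which proves (d). If $a=1/2$, it is positive.

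Next let $J=\Delta_3/(2z_3)$. The inequality $D_3<0$ means $J^2<N(N-2)(N-6)$.

For $s=6$, formula (B1) gives $z_2/z_3=-6m$, so $J=m(N-102)$. If $n\ge7$, then $|N-102|\le N-10$. Together with $m^2(N-10)<N(N-2)$, this gives the inequality.

For $s=1$ we have $J=m(N-69/20)-(9/20)z_2/z_3$. Appendix B shows that
$$
\tfrac{12}7(n+3)\le z_2/z_3\le3(N-6).\tag{12}
$$
Hence $0<J<m(N-21/5)-1$. For $n=3$ and $n=4$ it remains to note that $26.3^2<720$ and $70.1^2<5040$. For $n\ge5$,
$$
N(N-2)(N-6)-m^2(N-21/5)^2=0.15N^2-3.54N-4.41>0.\qquad∎
$$

The case $s=4$ of (a) can be checked directly. From $\int x^4h_k^2\,dx=\frac34(2k^2+2k+1)$ and $\int x^2h_kh_{k+2}\,dx=\frac12\sqrt{(k+1)(k+2)}$ one finds
$$
D_2^{(4)}=9(12N+25),\qquad D_j^{(4)}=9j^4\quad(j\ge3).
$$
For $n=2$ and the normalized Gaussian this gives $D_2\sim873/(4\pi\lambda^{10})$, in agreement with the explicit expression in Appendix A of [7].

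Propositions 1 and 2 and the limit (9) prove the following theorem.

**Theorem 1.** *Let $\alpha=0$ and $\sigma=\pm1$, and let $K_0$ have exponent $s$. For fixed $n$ and every sufficiently large $\lambda$, the small-amplitude modes of the $n$th family are*

- *stable if $2<s\le4$, whatever the value of $n$;*
- *unstable if $s<2$ or $s>4$, provided that $n\ge n_0(s)$.*

*For $s=1$ they are stable exactly when $n\le2$, and for $s=6$ one can take $n_0=7$. For the local nonlinearity, the small-amplitude modes are unstable for all $n\ge2$.*

Thus the entire kernel (iv) fails to stabilize the high orders, while the nonsmooth kernel (iii) stabilizes each of them.

## VI. Results for the $\mathcal{PT}$-symmetric potential

**Theorem 2.** *Suppose that the Fourier transform of $K$ is positive and that $\log\hat K(\xi)=-\beta\xi^2/2+o(\xi^2)$ as $|\xi|\to\infty$, with $\beta\ge0$. For every $n$ there is $\alpha_n$ such that, for each $\alpha>\alpha_n$, the small-amplitude modes of the $n$th family are stable for both signs of $\sigma$.*

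The hypothesis holds, for every $\lambda$, for the Gaussian kernel ($\beta=\lambda^2/2$) and for the exponential and Lorentzian kernels ($\beta=0$). It also holds for $K=\delta$.

*Proof.* Write $h_k=\pi^{-1/4}P_ke^{-x^2/2}$, and let $\mathbb E$ denote the average over $y$ with weight $\pi^{-1/2}e^{-y^2}$. Insert the Fourier representation of $K$ in (3) and shift the contours. This gives
$$
[kl|pr]=\frac{e^{\alpha^2}}{2\pi}\int\hat K(\xi)\,e^{\alpha\xi-\xi^2/2}\,\Pi(\xi,\alpha)\,d\xi,
$$
$$
\Pi=\mathbb E\big[(P_kP_l)(y-\tfrac{i\xi}2)\big]\;\mathbb E\big[P_p(y+\tfrac{i\xi}2-i\alpha)\,P_r(y+\tfrac{i\xi}2+i\alpha)\big].
$$
The polynomial $\Pi$ has total degree $k+l+p+r$. Its leading homogeneous part is
$$
C_{klpr}\,(-\tfrac{i\xi}2)^{k+l}(\tfrac{i\xi}2-i\alpha)^p(\tfrac{i\xi}2+i\alpha)^r,\qquad C_{klpr}=\Big(\frac{2^{k+l+p+r}}{k!\,l!\,p!\,r!}\Big)^{1/2}.
$$

Put $\tau=1/(2+2\beta)\in(0,1/2]$. For every $c>0$, the function $\hat Ke^{\beta\xi^2/2}$ lies between constant multiples of $e^{-c\xi^2}$ and $e^{c\xi^2}$. Consider the probability measure proportional to $\hat Ke^{\alpha\xi-\xi^2/2}d\xi$. Taking $c$ small, we see that any fixed region $|\xi/\alpha-2\tau|>c'$ has exponentially small weight in $\alpha^2$, even after multiplication by a polynomial. Hence all moments of $\xi/\alpha$ tend to those of the constant $2\tau$, and
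$$
\frac{[kl|pr]}{[00|00]\,\alpha^{k+l+p+r}}\to C_{klpr}\,(-i)^{k+l+p}\,i^r\,\tau^{k+l}(1-\tau)^p(1+\tau)^r.
$$

In (7), only $[++|nn]$ and $[+n|+n]$ have index sum $4n+2j$. All the other brackets have index sum at most $4n$. The two leading terms have the same sign, and
$$
\frac{D_j}{[00|00]^2\,\alpha^{8n+4j}}\to\Big\{C_{++nn}\,\tau^{2n+j}(1-\tau^2)^n\big[\tau^j+(1-\tau)^j\big]\Big\}^2>0.
$$
Proposition 1 completes the proof. ∎

## VII. Nonlinear modes of arbitrary amplitude

Now let $\alpha=0$ and $\nu\ge0$, and let $U=\int|q|^2dx>0$ be the power. We assume (2) with $s>2$ and $\gamma_2>0$. We also assume that $K_0(0)>0$ and $K_0(x)<K_0(0)$ for $x\ne0$.

For $\sigma=-1$ only, we further require $K_0(x)\ge K_0(0)-\gamma_2x^2$ for all $x$, and $\gamma_2U\le c_0\nu^2\lambda^3$ with a fixed $c_0<1$. The Gaussian and Lorentzian satisfy all the conditions on $K_0$. Define
$$
\Lambda=(\nu^2\lambda^4+\sigma\gamma_2\lambda U)^{1/4}.
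$$

**Theorem 3.** *For each $n$ there is $\Lambda_n$, depending only on $n$ and $K_0$ (and on $c_0$ if $\sigma=-1$), with the following property. Whenever $\Lambda>\Lambda_n$, Eq. (1) has a real mode with $n$ zeros and power $U$, which depends continuously on the parameters. This mode is stable if $2<s\le4$. It is unstable if $s>4$ and $n\ge n_0(s)$.*

*In particular, if $\nu=\sigma=1$, $2<s\le4$ and $\lambda>\Lambda_n$, the $n$th family is stable for all $0<U<\infty$.*

*Proof.* Put
$$
\Omega=\Lambda^2/\lambda^2,\qquad\theta=1-\nu^2/\Omega^2,\qquad\eta=\theta\Lambda^{2-s}.
$$
The parameter $\theta$ is nonzero, at most $1$, and bounded below. All constants and all limits as $\Lambda\to\infty$ below are uniform in $\theta$. With $y=\sqrt\Omega\,x$, $t=\Omega z$ and $q=U^{1/2}\Omega^{1/4}\psi$, we have $\|\psi\|=1$ and
$$
i\psi_t=-\psi_{yy}+(1-\theta)y^2\psi+\theta\psi\,\big[(W-W_\infty)*|\psi|^2\big].
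$$
Here $W_\infty$ is a constant and
$$
W(y)=\frac{\Lambda^2}{\gamma_2}\big[K_0(0)-K_0(y/\Lambda)\big]=y^2+\Lambda^{2-s}R(y).
$$
The assumptions give $W\ge c\min(y^2,\Lambda^2)$ and $|R|\le C|y|^s$. Also $R\to(\gamma/\gamma_2)|y|^s$ pointwise.

*Step 1: existence.* Let $\|\rho\|_*=\int(1+|y|^s)|\rho|\,dy$. Let $\mathcal P$ be the complete metric space of even probability densities with $\|\rho-h_n^2\|_*\le1$. For $\rho\in\mathcal P$, the potential $(1-\theta)y^2+\theta W*\rho$ differs by a bounded constant from
$$
V_\rho=y^2+\eta R*\rho.
$$
We have $|V_\rho-y^2|\le C|\eta|(1+|y|^s)$ and $V_\rho\ge c\min(y^2,\Lambda^2)-C$. For $\theta>0$ the lower bound follows from the bound on $W$. For $\theta<0$ it follows from $R\le0$.

Let $\mu_k$ and $\phi_k$, $k\le2n+1$, be the lowest eigenvalues and normalized eigenfunctions of $-\partial_y^2+V_\rho$. By the min–max principle they exist for large $\Lambda$, and $\mu_k\le2k+1+o(1)$. Thus $V_\rho-\mu_k\ge2$ outside a fixed interval. We use Agmon's identity
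$$
\|(e^F\phi_k)'\|^2+\int(V_\rho-\mu_k-F'^2)\,e^{2F}\phi_k^2\,dy=0
$$
with $F=\min(|y|,r)$ and let $r\to\infty$. It bounds $e^{|y|}\phi_k$ uniformly in $H^1$.

The $\phi_k$ are therefore precompact in $L^2$. Their limits are orthonormal eigenfunctions of $H_0$ with eigenvalues at most $2k+1$. With a suitable choice of signs this forces
$$
\mu_k\to2k+1,\qquad\phi_k\to h_k,\tag{13}
$$
uniformly in $\rho$, and in $L^2$ with any polynomial weight. In particular, $\rho\mapsto\phi_n^2$ maps $\mathcal P$ into itself.

For a second density $\tilde\rho$, with eigenpair $\tilde\mu_n,\tilde\phi_n$,
$$
\|(-\partial_y^2+V_\rho-\tilde\mu_n)\tilde\phi_n\|=|\eta|\,\|\tilde\phi_n\,R*(\rho-\tilde\rho)\|\le C|\eta|\,\|\rho-\tilde\rho\|_*.
$$
The spectral gap gives a bound of the same form for $\|\phi_n-\tilde\phi_n\|$. The Cauchy–Schwarz inequality and the exponential decay then give one for $\|\phi_n^2-\tilde\phi_n^2\|_*$. So the map is a uniform contraction.

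Its fixed point yields a mode $\phi=\phi_n$, which is continuous in the parameters and has $n$ zeros by Sturm's theorem. For $\nu=1$ and $U\to0$ we have $\eta\to0$, and we recover the family (4).

*Step 2: removal of the parabolic part of the kernel.* Put $A=-\partial_y^2+V_{\phi^2}-\mu_n$ and $Tf=\phi\,R*(\phi f)$. The operator $T$ is symmetric and has uniformly bounded Hilbert–Schmidt norm. In the variables $f=u+v$ and $g=u-v$, the stability problem is
$$
\omega f=Ag,\qquad\omega g=Af+2\theta\phi\,(W-W_\infty)*(\phi f).\tag{14}
$$
This is a compact perturbation of a self-adjoint problem, so its nonreal spectrum consists of eigenvalues. The perturbation is not small. We claim, however, that (14) has the same nonreal eigenvalues as
$$
\omega f=Ag,\qquad\omega g=(A+2\eta T)f.\tag{15}
$$

Multiplying $A\phi=0$ by $y$, and separately differentiating it, we get
$$
A(y\phi)=-2\phi',\qquad(A+2\eta T)\phi'=-2y\phi.\tag{16}
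$$
Let $\omega$ be a nonreal eigenvalue of (14). The first equation gives $\langle\phi,f\rangle=0$. With $p=\langle y\phi,f\rangle$, the second becomes
$$
\omega g=(A+2\eta T)f-4\theta p\,y\phi+2\theta\langle y^2\phi,f\rangle\phi.
$$
By (16) and $\langle\phi',y\phi\rangle=-1/2$,
$$
\omega p=-2\langle\phi',g\rangle,\qquad\omega\langle\phi',g\rangle=-2(1-\theta)p.
$$
Hence $\omega^2p=4(1-\theta)p$, which is the familiar decoupling of the center of mass (Kohn's theorem). Since $\theta\le1$ and $\omega$ is not real, $p=0$.

The remaining multiple of $\phi$ is absorbed by subtracting $2\theta\omega^{-1}\langle y^2\phi,f\rangle\phi$ from $g$, and we arrive at (15). Conversely, for a nonreal eigenvalue of (15) the same computation gives $\langle\phi,f\rangle=0$ and $\omega^2p=4p$. So $p=0$, and the substitution can be reversed. This proves the claim.

*Step 3: the spectrum of (15).* In the variables $(u,v)$, problem (15) is the eigenvalue problem for
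$$
\mathcal A=\begin{pmatrix}A&0\\0&-A\end{pmatrix}+\eta\begin{pmatrix}T&T\\-T&-T\end{pmatrix},
$$
whose spectrum is symmetric about both axes. For an eigenvector, the number
$$
\omega(\|u\|^2-\|v\|^2)=\langle u,Au\rangle+\langle v,Av\rangle+\eta\langle f,Tf\rangle
$$
is real. If $\omega$ is not real, it follows that $\|u\|=\|v\|$. Then both $\omega$ and $-\omega$ lie within $C|\eta|$ of the spectrum of $A$. By (13), $\omega$ lies in a disk $|\omega-2j|<1$ with $|j|\le n$, and we may take $j\ge0$.

Each such disk contains exactly two eigenvalues of $\mathcal A$. For $j=0$, one of them is $0$, with $(f,g)=(0,\phi)$. For $j=1$, one of them is $2$, with $(f,g)=(\phi',-y\phi)$, by (16). In both cases (F1) applies.

For $j\ge2$ we apply (F2) in the basis $(\phi_{n+j},0)$, $(0,\phi_{n-j})$. The exact relation
$$
\mu_k-(2k+1)=\eta\,\frac{\langle h_k,(R*\phi^2)\phi_k\rangle}{\langle h_k,\phi_k\rangle},
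$$
together with (13) and dominated convergence, gives
$$
\eta^{-1}(P_0\mathcal AP_0-2j)\to(\gamma/\gamma_2)\,M_j^{(s)}.
$$
Here $M_j^{(s)}$ is the matrix (6) for the kernel $|y|^s$. The limit does not depend on $\theta$. For large $\Lambda$, the two eigenvalues are therefore real if $D_j^{(s)}>0$ and nonreal if $D_j^{(s)}<0$. Proposition 2 completes the proof. ∎

For $\nu=0$ and $\sigma=1$, the theorem gives stable free solitons with any number $n+1$ of poles, for $2<s\le 4$ and $\gamma_2\lambda U>\Lambda_n^4$.

## VIII. Conclusion

We have proved the following.

- For Gaussian, Lorentzian and similar kernels, sufficiently strong nonlocality makes the $n$th focusing family stable at every power. The defocusing family is stable up to powers of order $\lambda^3$.
- Among kernels with an expansion (2), small-amplitude modes of every order are stabilized exactly when $2<s\le4$. The wide exponential kernel stabilizes only $n\le2$, and the local model is unstable at small amplitude for all $n\ge2$.
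- For the standard kernels and any fixed degree of nonlocality, large $\alpha$ stabilizes the small-amplitude modes of each family.

Stability here is spectral. The thresholds $\Lambda_n$ and $\alpha_n$ depend on $n$ and are not computed. Nonlinear stability, and large amplitudes for $\alpha\ne0$, are not addressed.

## Appendix A: Matrix elements of the power kernel

Let $l_k^p(t)=[k!/(k+p)!]^{1/2}t^{p/2}L_k^{(p)}(t)$, where $L_k^{(p)}$ is a Laguerre polynomial. Then
$$
\int h_kh_{k+p}\,e^{i\xi x}dx=(i\operatorname{sgn}\xi)^p\,l_k^p(\xi^2/2)\,e^{-\xi^2/4}.
$$
Define a linear functional on polynomials by $\langle t^r\rangle=(-a)_r$, where $(\cdot)_r$ is the rising factorial. It equals $\Gamma(-a)^{-1}\int_0^\infty t^{-a-1}e^{-t}(\cdot)\,dt$ when this integral converges. Put $G_k^{pq}=\langle l_k^p\,l_{k+q}^p\rangle$.

For $-1<s<0$, Plancherel's theorem gives, for the kernel $|x|^s$,
$$
\begin{gathered}
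E_n=G_n^{00},\qquad E_{n+j}=G_n^{0j},\qquad E_{n-j}=G_{n-j}^{0j},\\
X_+=G_n^{j0},\qquad X_-=G_{n-j}^{j0},\qquad Y_j=G_{n-j}^{jj}.
\end{gathered}\tag{A1}
$$
We omit the common positive factor $2^a\Gamma(a+\frac12)/\sqrt\pi$. By analyticity, (A1) holds for all $s>-1$. For $K=\delta$ it holds with $a=-1/2$ and the factor $(2\pi)^{-1/2}$.

Let $c_i=(1+a)_i/i!$. The expansion $L_k^{(p)}=\sum_ic_iL_{k-i}^{(p-a-1)}$ and Laguerre orthogonality give
$$
I_k^{pq}:=\langle t^pL_k^{(p)}L_{k+q}^{(p)}\rangle=\sum_{i+r=k}c_ic_{i+q}\frac{(-a)_{p+r}}{r!}.\tag{A2}
$$
Consequently,
$$
\sum_kI_k^{pq}z^k=(-a)_p\,c_q\,(1-z)^{a-p}\,{}_2F_1(1+a,1+a+q;1+q;z).\tag{A3}
$$

The continuous dual Hahn polynomials are
$$
S_k=(A+B)_k(A+C)_k\;{}_3F_2(-k,A+ix,A-ix;A+B,A+C;1).
$$
They are symmetric in $A,B,C$ and have the generating function [10, Sec. 9.3]
$$
\sum_k\frac{S_k\,z^k}{(A+B)_k\,k!}=(1-z)^{-C+ix}\,{}_2F_1(A+ix,B+ix;A+B;z).
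$$
Their connection with Mellin transforms of Laguerre products is known; see [11]. Comparing with (A3) for $(A,B,C)=(\frac12,q+\frac12,p+\frac12)$ and $ix=a+\frac12$, we obtain
$$
G_k^{pq}=\frac{(-a)_p(1+a)_q}{p!\,q!}\sqrt{\frac{(k+p)!\,(k+q)!}{k!\,(k+p+q)!}}\;F_k,\qquad
F_k=\sum_r\binom kr\frac{\pi_r}{(p+1)_r(q+1)_r},\tag{A4}
$$
where $\pi_r=\prod_{i=0}^{r-1}[\kappa-i(i+1)]$. The three-term recurrence of these polynomials [10] reads
$$
\kappa F_k=(k+p+1)(k+q+1)(F_{k+1}-F_k)-k(k+p+q)(F_k-F_{k-1}).\tag{A5}
$$

## Appendix B: Proof of (10) and (12)

Fix $j$ and put $e_r=\pi_r/[r!\,(r+j)!]$. Apply (A4), interchanging $A$ and $B$ in the case of $Y_j$. This gives
$$
z_j=(-1)^j\sum_r\binom{n-j}{r-j}e_r,\tag{B1}
$$
$$
\Delta_j=g_j\sum_r\Big[\binom nr+\binom{n-j}r\Big]e_r-2\sum_r(r+1)_j\binom nre_r.
$$
Here $g_j=(-a)_j+(1+a)_j$, so $g_2=2\kappa+2$ and $g_3=9\kappa+6$. Multiplication by $\kappa$ sends a coefficient sequence $f_r$ to $r(r+1)f_r+r(r+j)f_{r-1}$.

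**The case $j=2$.** We use $\binom nr+\binom{n-2}r-\binom{n-2}{r-2}=2\binom{n-1}r$. The coefficient of $e_r$ in $\Delta_2/2-(N-1+\kappa)z_2$ is then $\binom nr/n$ times
$$
2(r^2+r+1)(n-r)+2r^2(r+2)-n(r+1)(r+2)-(n+2)r(r-1),
$$
which is identically zero.

**The case $j=3$.** In this basis $z_2$ has the coefficients $(r+3)\binom{n-2}{r-2}$. The difference of the two sides of (10) is
$$
g_3\sum_rf_re_r+\sum_r\Big[2m(N-6)\binom{n-3}{r-3}+6(r+3)\binom{n-2}{r-2}-2(r+1)_3\binom nr\Big]e_r,
$$
where
$$
f_r=\binom nr+\binom{n-3}r+\frac{2m}5\binom{n-3}{r-3}-\frac{2(r+3)}5\binom{n-2}{r-2}=\binom nr\frac{(n-r)(2n-2-r)}{n(n-1)}.
$$
The coefficient of $e_r$ is therefore $\binom nr/[n(n-1)]$ times
$$
\begin{aligned}
&(9r^2+9r+6)(n-r)(2n-2-r)+9r^2(r+3)(2n-1-r)\\
&+(2n+1)(n+3)r(r-1)(r-2)+6r(r-1)(r+3)-2n(n-1)(r+1)_3.
\end{aligned}
$$
This polynomial has degree at most three in $r$ and vanishes at $r=-1,0,1,2$. Hence it is zero.

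**The bounds (12).** Let $a=1/2$ and $k=n-2\ge1$. Give each pair with $i+r=k$ the weight $c_ic_rc_{i+2}$. By (A2), the ratio $Q=(N-6)z_3/z_2$ is the weighted mean of $r\,c_{i+3}/c_{i+2}$. Also $1\le c_{i+3}/c_{i+2}\le7/6$.

Since $c_i$ increases with $i$, pairing $(i,r)$ with $(r,i)$ shows that the mean of $r$ is at most $k/2$. Thus $Q\le7(n-2)/12$. The weight of $r=0$ is at most twice that of $r=1$, so $Q\ge1/3$. As $N-6=(n-2)(n+3)$, these two bounds are (12).

## Appendix C: Positivity for $2<s\le4$

For $1<a<2$ and $j\ge2$,
$$
X_++X_-\pm2Y_j=\big\langle(l_n^j\pm l_{n-j}^j)^2\big\rangle\ge0,
$$
because the integral converges and $\Gamma(-a)>0$. The case $a=2$ follows by continuity. By (8), it now suffices to show that $E_k$ is strictly convex in $k$.

Expand $L_k$ in powers of $t$ and use $\langle t^rL_l\rangle=(-a)_r(1+a-r)_l/l!$. For $k\le l+1$ this gives
$$
\langle L_kL_l\rangle=\frac1{\Gamma(1+a)}\sum_r\binom kr\,r!\binom ar^2\,\frac{\Gamma(l+1+a-r)}{l!}.
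$$

First take $l=n$. Each $\binom kr$ is convex in $k$ and has a nonnegative coefficient, and the term $r=2$ is strictly convex. So the second difference of $E_k$ is positive for $1\le k\le n$.

Next take $k=n$ and $l>n$. The second difference of $\Gamma(l+1+b)/l!$ in $l$ is $b(b-1)\Gamma(l+b)/(l+1)!$. With $b=a-r$, the terms $r\ge2$ are nonnegative. The terms $r=0,1$ together are a positive multiple of
$$
a(a-1)\,[\,l+a-1-a(2-a)n\,]>0.
$$
This proves Proposition 2(a).

## Appendix D: Asymptotics for large $n$

The case $s=1$ is covered by Proposition 2(c). We consider either $0<a<1$ with $a\ne1/2$ and any fixed $j\geq 2$, or $a>2$ with $j=3$. Let $p,q\in\{0,j\}$, and put
$$
\chi_p=\frac{(-a)_p}{(1+a)_p}\ne0,\qquad x=k+\frac{p+q+1}2.
$$

The function (A3) is holomorphic off $[1,\infty)$. Gauss's connection formula at $z=1$ and singularity analysis [12] give a complete asymptotic expansion of $G_k^{pq}$ as a sum of two series. The first is
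$$
C\chi_p\,x^a(1+b_1x^{-1}+b_2x^{-2}+\cdots),\qquad C=\Gamma(1+2a)/\Gamma(1+a)^3.
$$
The second starts at order $x^{-a-1}$, with a possible logarithm if $2a$ is an integer. For $a>1/2$ it is $o(x^{a-2})$.

For $a<1/2$ the second series equals $C'\chi_q^{-1}x^{-a-1}+O(x^{-a-2})$, with $C'=\Gamma(-1-2a)/\Gamma(-a)^3$. Its leading contributions to $\Delta_j-2Y_j$ cancel, since $2\chi_j^{-1}-2+2-2\chi_j^{-1}=0$. In both cases, then, it contributes $o(m^{a-2})$ to $\Delta_j-2Y_j$.

With $B_\pm=(x\pm\frac12)^2-(p^2+q^2)/4$, the recurrence (A5) becomes
$$
\sum_\pm\Big[\sqrt{B_\pm^2-p^2q^2/4}\;G_{k\pm1}^{pq}-B_\pm G_k^{pq}\Big]=\kappa G_k^{pq}.
$$
Matching the orders $x^{a-1}$ and $x^{a-2}$ gives
$$
b_1=0,\qquad b_2=b(a)-\frac{a(a-1)(p^2+q^2)+p^2q^2}{8(2a-1)},
$$
where $b(a)$ does not depend on $p$ or $q$. In (A1) we have $x=m$ for $E_n$ and $Y_j$, and $x=m\pm j/2$ for the other four terms. Substitution yields
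$$
\frac{\Delta_j}{2Y_j}=1+\frac{j^2Q_j}{4(2a-1)m^2}+o(m^{-2}),\qquad
Q_j=\frac{j^2}2+a^2(a-1)+\frac{a(a-1)^2}{\chi_j}.
$$
Thus $D_j^{(s)}<0$ for all large $n$ whenever $Q_j/(2a-1)<0$.

For $0<a<1$, the quantity $-1/\chi_j$ grows like a positive multiple of $j^{1+2a}$. For large $j$ we therefore have $Q_j>0$ if $a<1/2$, and $Q_j<0$ if $a>1/2$, as required. For $a>2$,
$$
Q_3=\frac92-(a-1)\Big[\frac{(a+1)(a+2)(a+3)}{a-2}-a^2\Big]<\frac92-(a-1)(5a+6)<0.
$$
This proves Proposition 2(b).
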